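\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\For}{\mathrm{For}}

\title{Sharp moment conditions for existence and absence of percolation in stopped germ-grain models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segments grow from the points of a planar Poisson process, in uniform directions and with i.i.d.\ velocities, and each one stops when it runs into another. We prove that this model, unilateral or bilateral, is well defined if and only if the velocity has a finite mean, and that it then does not percolate. When the mean is infinite, the stopping rule has uncountably many percolating solutions. Coupier, Dereudre and Le Stum needed a fourth moment for existence and a super exponential moment for the absence of percolation. Coupier, Dereudre and Gou\'er\'e lowered both conditions to a second moment, for general paths, and asked whether a well defined model which can form small loops always fails to percolate. Our first results give a positive answer for line segments. We also show that the answer is negative in general, by means of a percolating model with finite moments of every order less than two.
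\end{abstract}

\section{Introduction}

Attach to each point of a homogeneous Poisson process in $\R^2$ a uniform direction and a velocity distributed as a positive random variable $V$, all independent. From time $0$ a segment grows from each point, on one side (unilateral model) or on both sides (bilateral model), until one of its tips meets another segment. One wants to know whether this rule determines the final picture, and whether the stopped segments can form an unbounded connected set.

For constant velocity, Daley, Ebert and Last \cite{DEL} constructed the model and conjectured that it does not percolate. Absence of percolation was proved by Hirsch \cite{H} for segments parallel to the axes, and by Coupier, Dereudre and Le Stum \cite{CDL1} for uniform directions. In \cite{CDL2}, the starting point of this work, the latter authors allowed unbounded velocities. They obtained existence and uniqueness when $\E(V^4)<\infty$ (Corollary 3.1 there), and absence of percolation in the unilateral model when $\E(e^{V^s})<\infty$ for some $s>1$ (Theorem 3.2 there).

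The strongest results known to us are due to Coupier, Dereudre and Gou\'er\'e \cite{CDG}, whose grains consist of one arbitrary continuous path $Y$. Their model is well defined if
\begin{equation}\label{eq:second}
\E\Big(\sup_{s\le t}|Y(s)|^2\Big)<\infty
\end{equation}
for every $t$. They prove that a well defined model which can form arbitrarily small loops does not percolate, provided that \eqref{eq:second} holds for some $t>0$. For unilateral segments the condition reads $\E(V^2)<\infty$. Question 1 of \cite{CDG} asks whether the moment condition can be removed from the percolation theorem.

We show that the exact threshold for both line segment models is the \emph{first} moment. If $\E(V)<\infty$, the model is well defined and does not percolate. If $\E(V)=\infty$, uniqueness fails and there are percolating solutions. For tails $\P(V>v)\sim v^{-\alpha}$, this settles the whole range $\alpha\le2$ not covered by \cite{CDG}. For general paths, on the other hand, the exponent $2$ in the percolation theorem of \cite{CDG} cannot be lowered, so that Question 1 has a negative answer.

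Let us explain the first moment. At a small time $t$ the obstacles have a length of order $t$ per unit area. A segment with a large velocity $v$ should therefore be stopped at a time of order $v^{-1/2}$, with a length of order $v^{1/2}$. Thus $\E(V)$ plays the role of the second moment of the \emph{stopped} length, whereas \eqref{eq:second} concerns the unstopped one. The difficulty is that a faster segment may destroy the obstacles. When $\E(V^2)=\infty$, the mean number of unstopped segments which reach a disc of radius $r$ before time $1$ from a distance larger than $r$ need not tend to $0$, so the natural bound on the stopped lengths is not local. We get around this with an induction running from large scales to small ones. Once all segments near a point are known to be shorter than $100r$, a local event of high probability forces them to be shorter than $r$. This holds for all solutions of the stopping rule at once, and the same estimate gives uniqueness and the absence of percolation.

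Several tools are borrowed. Descending chains and mass transport have been used for such models in \cite{HM,DL,DEL}. The idea of trapping a path in a small added loop comes from \cite{H,CDL1}, and the idea of making the trap work for all of the finitely many local possibilities comes from \cite{CDL1,CDL2,CDG}. The quadratic recursion over scales is of the kind used by Gou\'er\'e \cite{G} and in \cite{CDG}.

Section 2 defines the models and Section 3 states the three theorems. They are proved in Sections 4, 5 and 6.

\section{The stopped germ-grain model}

\subsection{The germ-grain model}

A marked point $x$ consists of a \textbf{germ} $\xi_x\in\R^2$ and a mark, which specifies one or two continuous paths issued from $\xi_x$, the \textbf{branches}. The set of their \textbf{tips} at time $t$ is $H(x,t)$. For $t\in[0,\infty]$, the \textbf{grain} $G(x,t)$ is the union of the sets $H(x,s)$ over finite $s\le t$. A configuration $\varphi$ is a set of marked points with finitely many germs in each bounded set, and $\varphi_A$ is the set of its points with germ in $A$. Discs $B(z,r)$ are open.

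Throughout, $\X$ is a Poisson process with intensity $\nu=\lambda\,\mathrm{Leb}\otimes\mu$, where $\lambda>0$ and $\mu$ is the law of the mark. We often use the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $F\ge0$,
\[
\E\sum_{x_1,\dots,x_n\in\X\text{ distinct}}F(x_1,\dots,x_n,\X)=\int\E\, F\big(x_1,\dots,x_n,\X\cup\{x_1,\dots,x_n\}\big)\,d\nu^{\otimes n}.
\]
We also use that, for two segments $I,J$ making an angle $\theta$,
\begin{equation}\label{eq:para}
\mathrm{Leb}\{\xi:(\xi+J)\cap I\neq\emptyset\}=|I|\,|J|\,|\sin\theta|.
\end{equation}

\subsection{Examples of germ-grain model}

\subsubsection{Unilateral and bilateral line segment models}

The mark $(\theta_x,v_x)$ is distributed as $(\Theta,V)$, where $\Theta$ is uniform on $[0,2\pi)$ and $V\in(0,\infty)$ is independent of $\Theta$. Put $e_x=(\cos\theta_x,\sin\theta_x)$. In the unilateral model the only branch is the \emph{forward} branch $t\mapsto\xi_x+tv_xe_x$. In the bilateral model there is also the branch $t\mapsto\xi_x-tv_xe_x$. The \emph{line of $x$} is $\xi_x+\R e_x$, oriented by $e_x$. If the lines of $x$ and $y$ meet at a single point $m(x,y)$, we set
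\[
t(x,y):=|m(x,y)-\xi_x|/v_x ,
\]
whether or not a branch of $x$ passes through that point.

\subsubsection{Hook model}

Let $\lambda=1$, let $k_0$ be a large integer, and for $k\ge k_0$ set
\begin{equation}\label{eq:param}
L_k=e^{k^3},\qquad \kappa_k=\frac{e^{k^2}}{L_k},\qquad p_k=\frac{\kappa_k}{L_k},\qquad M_k=\frac{k^3}{\kappa_k},\qquad \tau_k=L_k^{-3}.
\end{equation}
Each point has one branch. With probability $p_k$ it is a \textbf{hook of type $k$}. Its tip then rests until time $\tau_k$, moves upwards by $L_k$ during $[\tau_k,2\tau_k]$, moves to the right by $M_k$ during $[2\tau_k,3\tau_k]$, and rests from then on. Each move is made at constant speed. The vertical piece is the \textbf{stem} and the horizontal piece is the \textbf{arm}. With the remaining probability $1-\sum_kp_k>0$ the point has \textbf{type $0$}, and is a unilateral segment with velocity $1$ and uniform direction.

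\subsection{Stopped germ-grain model}

A \textbf{contact} is a quadruple $(x,s;y,u)$ with $x\ne y$ and $H(x,s)\cap H(y,u)\neq\emptyset$. A configuration is \textbf{generic} if any two points have finitely many contacts, every contact satisfies $s,u>0$ and $s\ne u$, and each pair $(x,s)$ begins at most one contact. In the line segment models we require in addition that no two lines are parallel, that no germ lies on the line of another point, that the germs have distinct nonzero norms, and that $t(x,y)\ne t(y,x)$ and $t(x,y)\ne t(x,y')$ for distinct $x,y,y'$. In these models two points have at most one contact $(x,s;y,u)$, and it satisfies $s=t(x,y)$, $u=t(y,x)$.

In all our examples $\X$ is a.s.\ generic. Indeed, two independent uniform directions are a.s.\ not parallel, and once the marks are fixed each of the other coincidences confines the germs involved to a null set.

\begin{defin}
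A \textbf{stopped exploration} of a generic configuration $\varphi$ is a function $f:\varphi\to(0,\infty]$ with the following two properties.
\begin{itemize}
\item[\rm(HC)] No contact $(x,s;y,u)$ satisfies both $s<f(x)$ and $u<f(y)$.
\item[\rm(ST)] If $f(x)<\infty$, there is a contact $(x,f(x);y,u)$ with $u<\min(f(x),f(y))$.
\end{itemize}
The point $y$ in {\rm(ST)} is unique and is denoted by $h_f(x)$. The model is \textbf{stopped} if $\X$ a.s.\ has exactly one stopped exploration $f_\X$.
\end{defin}

The inequality $u<f(x)$ says that the stopping grain arrived first. It is implicit in \cite{CDL2} and explicit in \cite{H,CDG}. The lifetime functions of \cite{CDG} are defined with weak inequalities. On generic configurations they are the same objects, because a finite lifetime $f(y)$ is the time of a contact at which $y$ arrives second, and hence not of one at which $y$ arrives first.

The next two lemmas are variants of standard arguments \cite{DL,DEL,CDG}. A \textbf{descending chain} is an infinite sequence of contacts $(x_n,s_n;x_{n+1},u_{n+1})$, $n\ge0$, in which the $x_n$ are distinct and $s_n>u_{n+1}\ge s_{n+1}$.

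\begin{lem}\label{lem:chain}
If $f\ne f'$ are stopped explorations of a generic configuration, there is a descending chain such that, for each $n$, one of $f,f'$ stops $x_n$ on $x_{n+1}$ at time $s_n$.
\end{lem}

\begin{proof}
Suppose that $f(x_n)\ne f'(x_n)$, and let $s_n$ be the smaller of the two values, say $f(x_n)$. Let $(x_n,s_n;x_{n+1},u_{n+1})$ be the contact given by (ST) for $f$. By (HC) for $f'$ we have $f'(x_{n+1})\le u_{n+1}<f(x_{n+1})$. So the construction can be repeated from $x_{n+1}$, and $s_{n+1}\le u_{n+1}<s_n$. The points are distinct because $\min(f,f')$ strictly decreases along the sequence.
\end{proof}

\begin{lem}\label{lem:exist}
Let $\varphi$ be generic, and assume that
\begin{itemize}
\item[\rm(F)] for every $x\in\varphi$ and $T<\infty$, only finitely many contacts $(x,s;y,u)$ satisfy $u<s\le T$.
\end{itemize}
Then $\varphi$ has a stopped exploration. If it has only one, this is the pointwise limit of the stopped explorations of the finite configurations $\varphi_{B(0,n)}$.
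\end{lem}

\begin{proof}
For a finite configuration, go through the contacts $(x,s;y,u)$ with $u<s$ in nondecreasing order of $s$. Set $f(x)=s$ if $x$ has no value yet and $y$ has not received a value $\le u$. Give the value $\infty$ to the remaining points. This is a stopped exploration, and it is unique by Lemma \ref{lem:chain}.

Let $f_n$ be the stopped exploration of $\varphi_{B(0,n)}$. Every subsequence has a further subsequence converging pointwise in $[0,\infty]$ to some $f$. By (F), if $f(x)<\infty$ then $f_n(x)=f(x)$ eventually along this subsequence. Hence $f>0$, and (HC) and (ST) pass to the limit.
\end{proof}

In our examples $f_\X$ will therefore be measurable, and by uniqueness it commutes with translations.

\section{Results}

\subsection{Existence of the line segment models}

\begin{theo}\label{theo:ex}
The unilateral and bilateral line segment models are stopped if and only if $\E(V)<\infty$. More precisely:
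\begin{itemize}
\item[(a)] If $\E(V)<\infty$, then a.s.\ $\X$ has a unique stopped exploration, all lifetimes are finite, and
\[
\E\sum_{x\in\X_{[0,1]^2}}\big(v_xf_\X(x)\big)^2<\infty .
\]
\item[(b)] If $\E(V)=\infty$, then a.s.\ $\X$ has uncountably many stopped explorations.
\end{itemize}
\end{theo}

\subsection{Absence of percolation}

A stopped exploration $f$ defines a graph, with an arrow $x\to h_f(x)$ whenever $f(x)<\infty$. Its connected components, with orientations ignored, are the \textbf{clusters}. We call $G(x,f(x))$ the \textbf{stopped grain} of $x$, and write $\Sigma_f$ for the union of all stopped grains. The stopped grains of an infinite cluster form an unbounded connected subset of $\Sigma_f$.

\begin{theo}\label{theo:perco}
Consider the unilateral or the bilateral line segment model.
\begin{itemize}
\item[(a)] If $\E(V)<\infty$, then a.s.\ every cluster of $f_\X$ is finite and every connected component of $\Sigma_{f_\X}$ is bounded.
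\item[(b)] If $\E(V)=\infty$, then a.s.\ there are uncountably many stopped explorations for which every lifetime is finite and every cluster is infinite.
\end{itemize}
\end{theo}

\subsection{A stopped model which percolates}

The \textbf{loop assumption} in Question 1 of \cite{CDG} is the following. For every $\alpha>0$, with positive probability, the points with germ in $B(0,\alpha)$ build, before time $\alpha$ and inside this disc, a loop which separates $0$ from the outside of the disc. The question is whether a well defined model satisfying this assumption can only have finite clusters.

\begin{theo}\label{theo:hook}
For $k_0$ large enough, the hook model is stopped and satisfies the loop assumption. Its typical branch $Y$, started from $0$, satisfies $\E(\sup_{s\le t}|Y(s)|^q)<\infty$ for all $t\ge 0$ and $0<q<2$. Nevertheless, it a.s.\ has an infinite cluster.
\end{theo}

\section{Proof of Theorem \ref{theo:ex}}

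\subsection{Sketch of the proof}

In Sections \ref{sec:clear} and \ref{sec:proofclear} we assume that $\E(V)<\infty$. We show that every unbounded connected set passes through infinitely many places, called clearings, where all stopped segments are short and no two of them reach a common point almost simultaneously. The chain of Lemma \ref{lem:chain} eventually consists of almost simultaneous arrivals, so it cannot exist.

In Section \ref{sec:infinite} we assume that $\E(V)=\infty$. Any tip which can be seen from infinity may then be stopped at once by a very distant and very fast segment. We stop the points one after another in this way, keeping a line of sight open for those which remain.

\subsection{Uniqueness from clearings}\label{sec:clear}

By \eqref{eq:para}, for every segment $I$ and every $T>0$,
\begin{equation}\label{eq:hit}
\nu\{y:G(y,T)\cap I\ne\emptyset\}\le2\lambda\,\E(V)\,T\,|I| .
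\end{equation}
Hence (F) holds a.s., and a stopped exploration exists by Lemma \ref{lem:exist}.

\begin{defin}
A point $z\in\R^2$ is \textbf{$r$-calm} if, for every stopped exploration $f$ of $\X$, each $x$ whose stopped grain meets $B(z,5r)$ satisfies $v_xf(x)\le r$.

A finite generic configuration is \textbf{$\delta$-regular} if all its velocities are at least $\delta$, all its pairs of distinct points $x,y$ satisfy
\[
|\sin(\theta_x-\theta_y)|\ge\delta,\qquad t(x,y)\ge3\delta,\qquad|t(x,y)-t(y,x)|\ge\delta,
\]
and all its triples of distinct points $x,y,y'$ satisfy $|t(x,y)-t(x,y')|\ge3\delta$.

Given $r_0$ and $\delta$, a site $z\in r_0\Z^2$ is a \textbf{clearing} if it is $r_0$-calm and $\X_{B(z,6r_0)}$ is $\delta$-regular.
\end{defin}

\begin{prop}\label{prop:clear}
There exist an integer $r_0\ge1$, a number $\delta\in(0,1)$ and a measurable set $\Omega_0$ of generic configurations satisfying {\rm(F)}, with $\P(\X\in\Omega_0)=1$, such that the following holds when $\X\in\Omega_0$. Every unbounded connected subset of $\R^2$ meets $B(z,r_0)$ for infinitely many clearings $z$.
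\end{prop}

Let us deduce uniqueness on $\Omega_0$. Suppose that $f\ne f'$ are stopped explorations, and take the chain of Lemma \ref{lem:chain}. The positive numbers
\[
t(x_n,x_{n+1})-t(x_{n+1},x_n)=s_n-u_{n+1}\le s_n-s_{n+1}
\]
are summable, so they are less than $\delta$ for all $n$ beyond some $n_0$. Put $m_n=m(x_n,x_{n+1})$ and $\Gamma_n=[\xi_{x_n},m_n]\cup[m_n,\xi_{x_{n+1}}]$. For one of $f,f'$, these two segments lie in the stopped grains of $x_n$ and $x_{n+1}$.

The set $\bigcup_{n\ge n_0}\Gamma_n$ is connected. It contains infinitely many germs, so it is unbounded. Thus some $\Gamma_n$ with $n\ge n_0$ meets $B(z,r_0)$ for a clearing $z$. By calmness, one of its two segments meets this disc and has length at most $r_0$, so $m_n\in B(z,2r_0)$. By calmness again, both segments have length at most $r_0$. Then $x_n,x_{n+1}\in\X_{B(z,3r_0)}$, which contradicts $\delta$-regularity.

The other assertions of Theorem \ref{theo:ex}(a) follow from \eqref{eq:apriori} and Lemma \ref{lem:moment} below.

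\subsection{Proof of Proposition \ref{prop:clear}}\label{sec:proofclear}

Constants $c,C>0$ depend only on $\lambda$ and the law of $V$. Fix $b>0$ with $\P(b\le V\le2b)>0$.

\begin{defin}
Let $x,y\in\varphi$. We call $y$ a \textbf{blocker of $x$ in $\varphi$ with range $r$} if there is a contact $(x,s;y,u)$ such that $u<s$, $v_xs\le r$, $v_yu\le r$, and $G(y,u)$ meets none of the sets $G(y',u)$, $y'\in\varphi\setminus\{x,y\}$. We let $\rho(x,\varphi)\le\infty$ be the least integer $r\ge1$ for which such a blocker exists.
\end{defin}

\begin{lem}\label{lem:block}
Let $f$ be a stopped exploration of $\X$, and let $x$ have a blocker with range $r$ in some $\varphi\subset\X$. Then either $v_xf(x)\le r$, or the stopped grain of a point of $\X\setminus\varphi$ comes within distance $3r$ of $\xi_x$.
\end{lem}

\begin{proof}
Let $(x,s;y,u)$ be as in the definition, and suppose that $f(x)>s$. Then $f(y)\le u$ by (HC). With $y'=h_f(y)$, the place where $y$ is stopped belongs to $G(y,u)\cap G(y',u)\cap G(y',f(y'))$. We have $y'\ne x$, because $y$ arrives first at its only contact with $x$. Hence $y'\notin\varphi$. Finally, $G(y,u)$ lies within distance $3r$ of $\xi_x$.
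\end{proof}

Taking $\varphi=\X$, we get for every stopped exploration $f$ and every $x\in\X$
\begin{equation}\label{eq:apriori}
v_xf(x)\le\rho(x,\X).
\end{equation}
Let $o$ be a point with germ $0$ and a mark of law $\mu$, independent of $\X$, and put $\rho=\rho(o,\X\cup\{o\})$.

\begin{lem}\label{lem:moment}
We have $\E(\rho^2\mid o)\le C(1+v_o)$. In particular $\E(\rho^2)<\infty$.
\end{lem}

\begin{proof}
Condition on $o$ and write $v=v_o$. For an integer $r\ge\max(1,64b)$, let
\[
T=\min\Big(\frac r{4v},\,r^{-7/8}\Big),\qquad I_1=\Big[\frac r4,\frac r2\Big]e_o,\qquad I_2=\Big[\frac{3r}4,r\Big]e_o .
\]
Let $\mathcal Y_i$ be the set of marked points with velocity in $[b,2b]$ whose forward branch crosses $I_i$ strictly before time $T$. By \eqref{eq:para}, $\nu(\mathcal Y_i)=crT$. Say that $y'\neq y$ \emph{touches} $y$ if $G(y',T)\cap G(y,T)\ne\emptyset$. The point $o$ does not reach $I_1\cup I_2$ before time $T$. So a point of $\X\cap\mathcal Y_i$ which is touched by no point of $\X$ is a blocker of $o$ with range $r$. Therefore, if $\rho>r$, either one of the sets $\X\cap\mathcal Y_i$ is empty, or there are $y_1\in\X\cap\mathcal Y_1$ and $y_2\in\X\cap\mathcal Y_2$ which are both touched by points of $\X$.

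Fix $y_i\in\mathcal Y_i$ for $i=1,2$. The segment $G(y_i,T)$ lies in the closed disc of radius $2bT$ around $\xi_{y_i}$. These two discs are at distance at least $r/4-8b\ge r/8$, so $y_1$ and $y_2$ do not touch each other. By \eqref{eq:hit}, the expected number of pairs of distinct points of $\X$ touching $y_1$ and $y_2$ respectively is at most $CT^4$. If a single point touches both, its line meets both discs, which confines its direction to a set of probability at most $CT/r$. By \eqref{eq:para}, the expected number of such points is at most $C(T/r)\,T^2\,\E(V)$. The Mecke formula gives
\begin{align*}
\P(\rho>r\mid o)&\le2e^{-crT}+C(rT)^2\big(T^4+T^3/r\big)\\
&\le2e^{-cr^2/(4v)}+2e^{-cr^{1/8}}+Cr^{-3}.
\end{align*}
Multiply by $2r+1$ and sum over $r$.
\end{proof}

Set $\varepsilon(r)=\E(\rho^2\mathbf 1_{\rho>r})$, which decreases to $0$. Let $r_k=100^kr_0$, where the integer $r_0$ will be chosen below.

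\medskip\noindent\textbf{Calmness at large scales.}
Let $K_k$ be the event that no $x\in\X$ satisfies both $\rho(x,\X)>r_k$ and $|\xi_x|<5r_k+\rho(x,\X)$. On $K_k$ the origin is $r_k$-calm, by \eqref{eq:apriori}. By the Mecke formula,
\begin{equation}\label{eq:K}
\P(K_k^c)\le36\pi\lambda\,\varepsilon(r_k).
\end{equation}

\medskip\noindent\textbf{Passing to a smaller scale.}
For $k\ge1$, let $U_k(z)$ be the event that every $x\in\X_{B(z,4r_k)}$ has a blocker with range $r_{k-1}$ in the finite configuration $\X_{B(z,6r_k)}$. This event depends only on $\X_{B(z,6r_k)}$. A blocker of such an $x$ in $\X$ with range $r_{k-1}$ has its germ within $2r_{k-1}$ of $\xi_x$, so it is also a blocker in the finite configuration. Hence, with $C_1=16\cdot10^4\pi\lambda$,
\begin{equation}\label{eq:U}
\P\big(U_k(z)^c\big)\le16\pi\lambda r_k^2\,\P(\rho>r_{k-1})\le C_1\varepsilon(r_{k-1}).
\end{equation}

\begin{lem}\label{lem:down}
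If $z$ is $r_k$-calm and $U_k(z)$ occurs, then every $z'\in B(z,2r_k)$ is $r_{k-1}$-calm.
\end{lem}

\begin{proof}
Let $f$ be a stopped exploration, and let the stopped grain of $x$ meet $B(z',5r_{k-1})\subset B(z,3r_k)$. By calmness $\xi_x\in B(z,4r_k)$, so $x$ has a blocker with range $r_{k-1}$ in $\varphi=\X_{B(z,6r_k)}$. A stopped grain which comes within $3r_{k-1}$ of $\xi_x$ meets $B(z,5r_k)$, so by calmness it belongs to a point of $\varphi$. Lemma \ref{lem:block} gives $v_xf(x)\le r_{k-1}$.
\end{proof}

\noindent\textbf{Good sites.}
A site $z\in r_0\Z^2$ is \emph{$0$-good} if $\X_{B(z,6r_0)}$ is $\delta$-regular. For $k\ge1$, a site $z\in r_k\Z^2$ is \emph{$k$-good} if $U_k(z)$ occurs and if, among any two sites of $r_{k-1}\Z^2\cap B(z,2r_k)$ at distance at least $12r_{k-1}$, at least one is $(k-1)$-good. By induction this event depends only on $\X_{B(z,6r_k)}$. Let $q_k$ be the probability of its complement, and let $N=400^4$, which bounds the number of pairs of sites. By independence and \eqref{eq:U},
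\[
q_k\le Nq_{k-1}^2+C_1\varepsilon(r_{k-1}).
\]
Choose $r_0$ with $C_1\varepsilon(r_0)\le1/(4N)$. A finite generic configuration is $\delta$-regular for all small $\delta$, so we can then choose $\delta$ with $q_0\le1/(2N)$. By induction $q_k\le1/(2N)$ for all $k$. It follows that $q_k\le q_{k-1}/2+C_1\varepsilon(r_{k-1})$, and so $q_k\to0$.

Let $\Omega_0$ be the set of generic configurations which satisfy (F) and are such that, for infinitely many $k$, the origin is $k$-good and $K_k$ occurs. It has probability one, by \eqref{eq:K} and because $q_k\to0$.

\medskip\noindent\textbf{Finding the clearings.}
Let $\X\in\Omega_0$ and let $\Gamma$ be unbounded and connected. Call $z\in r_j\Z^2$ a \emph{$j$-station} if it is $j$-good and $r_j$-calm and $\Gamma$ meets $B(z,r_j)$. The origin is a $k$-station for infinitely many $k$.

Let $z_j$ be a $j$-station with $j\ge1$. The set $\Gamma$ contains points at distances $1.2\,r_j$ and $1.8\,r_j$ from $z_j$. For each of them, pick a site of $r_{j-1}\Z^2$ at distance less than $r_{j-1}$. These two sites lie in $B(z_j,2r_j)$ and are more than $12r_{j-1}$ apart, so one of them, $z_{j-1}$, is $(j-1)$-good. By Lemma \ref{lem:down} it is a $(j-1)$-station, and $1.19\,r_j\le|z_{j-1}-z_j|\le2r_j$.

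Starting from $z_k=0$, we arrive at a $0$-station $z_0$ with $|z_0|\ge1.19\,r_k-2\sum_{j<k}r_j\ge r_k$. A $0$-station is a clearing, and $k$ can be taken arbitrarily large. This proves Proposition \ref{prop:clear}. \qed

\subsection{The case of an infinite mean}\label{sec:infinite}

Assume that $\E(V)=\infty$. We prove the following statement, which contains Theorem \ref{theo:ex}(b).

\begin{prop}\label{prop:many}
A.s.\ there are uncountably many stopped explorations $f$ such that $f(x)<\infty$ and $|\xi_{h_f(x)}|>|\xi_x|$ for every $x\in\X$.
\end{prop}

Apart from genericity, the only probabilistic input is the next lemma.

\begin{lem}\label{lem:fast}
A.s., for every nonempty open set $O$ of oriented lines and every integer $n\ge1$, there are infinitely many $y\in\X$ with the following properties: the line of $y$ belongs to $O$, $|\xi_y|>n$, and the forward branch of $y$ visits every point of this line in $B(0,n)$ before time $1/n$.
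\end{lem}

\begin{proof}
Write $\xi_y=\alpha e_y+\beta e_y^\perp$, so that $(\theta_y,\beta)$ parametrizes the line. It is enough that $(\theta_y,\beta)\in O$ and $n-v_y/n<\alpha<-n$. The $\nu$-measure of this set is a positive multiple of $\E\big((V/n-2n)_+\big)=\infty$. Let $O$ run through a countable base.
\end{proof}

A \textbf{fan} is a finite family of pairwise disjoint closed half-lines whose unit direction vectors are distinct. A fan remains a fan when the origin and direction of one half-line are changed slightly.

\begin{lem}\label{lem:fan}
Let $q\ne0$, and consider a fan whose half-lines start in $B(0,|q|)$ and do not contain $q$. For a nonempty open set of unit vectors $d$, the half-line $q+\R_+d$ avoids $B(0,|q|)$, and adding it to the family gives a fan.
\end{lem}

\begin{proof}
It is enough to find $d$ with $d\cdot q>0$ such that $q+\R_+d$ avoids the fan. Indeed, at most one half-line of the fan has direction $d$. It then lies on a different line, and we may tilt $d$ slightly away from it.

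If $q+\R_+q$ avoids the fan, we are done. Otherwise let $q'$ be its first point on the fan, and let $D$ be the half-line through $q'$, with direction $d$. Since $D$ starts in $B(0,|q|)$ and does not contain $q$, we have $d\cdot q>0$ and $d$ is not parallel to $q$. The half-strip $S=[q,q']+\R_+d$ avoids $B(0,|q|)$, and its side $q+\R_+d$ avoids $D$. Suppose that another half-line $D'$ of the fan meets this side. It starts outside $S$ and does not contain $q$, so it is not parallel to $d$, and it crosses $S$. It must then meet $[q,q']$ or $q'+\R_+d\subset D$. Both are impossible, by the choice of $q'$ and because $D\cap D'=\emptyset$.
\end{proof}

Fix a generic configuration $\X$ which satisfies the conclusion of Lemma \ref{lem:fast}. A \textbf{scaffold} consists of a radius $R$, a function $g\ge0$ on $F=\X_{B(0,R)}$, a partition of $F$ into \emph{settled} and \emph{pending} points, and a fan $(D_x)$ indexed by the pending points. We require that:
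\begin{itemize}
\item[(i)] the grains $G(x,g(x))$ lie in $B(0,R)$, and on the configuration $F$ the function $g$ satisfies (HC), as well as (ST) at each settled point;
\item[(ii)] for pending $x$, the half-line $D_x$ starts at $\xi_x+g(x)v_xe_x$, is not parallel to $e_x$, and contains no germ of $\X\setminus F$;
\item[(iii)] for pending $x$, the set $H(x,g(x))\cup D_x$ meets no grain $G(x',g(x'))$ with $x'\in F\setminus\{x\}$.
\end{itemize}

\begin{lem}\label{lem:extend}
Let $x$ be a pending point of a scaffold. For infinitely many $y\in\X\setminus F$, there is a scaffold with a larger radius in which $y$ is pending, $x$ is settled and stopped by $y$ at time $t(x,y)>g(x)$, and the other points of $F$ keep their values and their status.
\end{lem}

\begin{proof}
Write $D_x=P+\R_+d$. Let $Z$ be the closed set formed by the grains $G(x',g(x'))$ and the half-lines $D_{x'}$ with $x'\ne x$. Call a half-line \emph{close} if its origin is within $\eta$ of $P$ and its direction is within $\eta$ of $d$. Take $\eta>0$ so small that two things hold. First, every close half-line avoids $Z$, is not parallel to $e_x$, and forms a fan with the $D_{x'}$, $x'\ne x$. Second, the discs of radius $\eta$ around the points of $H(x,g(x))$ lie in $B(0,R)\setminus Z$.

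By Lemma \ref{lem:fast}, there are infinitely many $y\notin F$ with $|e_y+d|<\eta/2$ whose forward branch crosses the line of $x$ at a point $m=P+ae_x$, $\eta/4<a<\eta/2$, at a time $t(y,x)<\eta/(4v_x)$. Note that $t(y,x)<t(x,y)=g(x)+a/v_x$. For such a $y$, define
\[
g'(x)=t(x,y),\qquad g'(y)=t(y,x)+\frac\eta{4v_y},\qquad g'=g\ \text{ on }F\setminus\{x\}.
\]
The part added to the grain of $x$ avoids $Z$. The forward tip of $y$ is $P'=m+\frac\eta4e_y$. The grain of $y$ lies in the close half-line $P'-\R_+e_y$, so it avoids $Z$ and meets the line of $x$ only at $m$. Thus (HC) holds on $F\cup\{y\}$, and (ST) holds at $x$ and at the points settled earlier.

Let $D_y$ be the half-line from $P'$ through $m+a'e_x$. We take $a'>0$ so small that $D_y$ is close, and outside the countable set of values for which $D_y$ contains a germ. It meets the line of $x$ only beyond the new tip $m$, and the line of $y$ only at $P'$. Hence $D_y$, the $D_{x'}$ with $x'\ne x$, and the auxiliary half-line $D^*=m-\R_+e_y$ form a fan. All of them start in $B(0,R)$, and none contains the germ of a point outside $F\cup\{y\}$. All the grains drawn so far lie in $B(0,R)\cup D^*$.

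Choose $R'>R$ with $G(y,g'(y))\subset B(0,R')$. Treat the points $x'\ne y$ with $R\le|\xi_{x'}|<R'$ in order of increasing norm. Declare $x'$ pending, set $g'(x')=0$, and use Lemma \ref{lem:fan} with $q=\xi_{x'}$ to add a half-line $D_{x'}$ to the fan. Choose it not parallel to $e_{x'}$ and containing no other germ, which excludes only countably many directions. It avoids $B(0,R)\cup D^*$, so it meets no other grain. Finally discard $D^*$. Properties (i)--(iii) now hold with radius $R'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Start with a scaffold containing only the point nearest to the origin, pending and with value $0$. Apply Lemma \ref{lem:extend} repeatedly, always to the pending point nearest to the origin. Each step adds a new pending point, so the process goes on for ever and the radii tend to infinity. Every $x\in\X$ is eventually settled, and from then on it keeps a value $f(x)\in(0,\infty)$. Each instance of (HC) or (ST) involves two points, so both properties pass to $f$. When $x$ is settled, $\xi_x$ is inside the current disc and $\xi_{h_f(x)}$ is outside. Each step offers at least two choices of $y$, and by genericity they give different values of $f(x)$. We thus obtain a different $f$ for each infinite binary sequence.
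\end{proof}

\section{Proof of Theorem \ref{theo:perco}}

\subsection{Sketch of the proof}

Part (b) follows from Proposition \ref{prop:many}. We now assume that $\E(V)<\infty$, and take $r_0,\delta,\Omega_0$ from Proposition \ref{prop:clear}. For $\varphi\in\Omega_0$, the \textbf{forward set} $\For(\varphi,x)$ consists of $x$ and the points reached from $x$ by following the arrows. It contains at most one \textbf{loop}, that is, one oriented cycle. We write $f=f_\X$ and $h=h_f$.

As in \cite{H,CDL1,CDL2}, it is enough to prove that forward sets are finite (Step 1). The triples of points whose addition makes a given forward set end in a triangle have finite total volume (Step 2). But every clearing visited contributes a fixed positive volume of such triples (Step 3), and an infinite forward set visits infinitely many clearings.

\subsection{Reduction to forward sets (Step 1)}

Suppose that a.s.\ all forward sets are finite. Since all lifetimes are finite, each cluster then contains exactly one loop. Call the lexicographically smallest germ of this loop the root of the cluster. For $i,j\in\Z^2$, let $n(i,j)$ be the number of points with germ in $i+[0,1)^2$ whose cluster has its root in $j+[0,1)^2$. By stationarity,
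\[
\E\sum_in(i,0)=\E\sum_jn(0,j)=\lambda<\infty .
\]
So a.s.\ all clusters are finite.

By (HC) and genericity, two stopped grains meet only if one stops the other. Each bounded set meets finitely many stopped grains, because the origin is $r_k$-calm for infinitely many $k$. The connected components of $\Sigma_f$ are therefore the unions of the stopped grains of the clusters, and they are bounded.

\subsection{The closing triples have finite volume (Step 2)}

Say that a triple $\mathbf a=(a_1,a_2,a_3)$ \emph{closes $x$ in $\varphi$} if $\varphi\in\Omega_0$ and $a_1\to a_2\to a_3\to a_1$ is a loop contained in $\For(\varphi,x)$. At most three triples close a given point in a given configuration. For $x\in\X$ put
\[
W(x)=\nu^{\otimes3}\{\mathbf a:\ \mathbf a\text{ closes $x$ in }\X\cup\{a_1,a_2,a_3\}\}.
\]
By the Mecke formula, for every bounded Borel set $\Lambda$,
\[
\E\sum_{x\in\X_\Lambda}W(x)\le\E\sum_{x\in\X_\Lambda}\#\{\mathbf a\in\X^3:\mathbf a\text{ closes $x$ in }\X\}\le3\lambda\,\mathrm{Leb}(\Lambda).
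\]
Hence a.s.\ $W(x)<\infty$ for all $x\in\X$. The same formula shows that, a.s.,
\begin{equation}\label{eq:ae}
\X\cup\{a_1,a_2,a_3\}\in\Omega_0\quad\text{for $\nu^{\otimes3}$-almost every }\mathbf a .
\end{equation}

\subsection{Each clearing provides closing triples (Step 3)}

\begin{lem}\label{lem:triangle}
For every $\alpha>0$ there is a set $A_\alpha$ of triples, with $\nu^{\otimes3}(A_\alpha)>0$, such that for $\mathbf a\in A_\alpha$ the configuration $\{a_1,a_2,a_3\}$ has the following properties. It forms the loop $a_1\to a_2\to a_3\to a_1$, its lifetimes are less than $\alpha$, its stopped grains lie in $B(0,\alpha)$, and they cover the boundary of a triangle with $0$ in its interior.
\end{lem}

\begin{proof}
Let $P_1P_2P_3$ be an equilateral triangle with centre $0$ and side $\sigma$, with indices taken modulo $3$. Direct $a_i$ from $P_{i-1}$ to $P_i$, put its germ on this line at distance $\sigma/10$ behind $P_{i-1}$, and give it any velocity in $[b,2b]$. Then $a_{i+1}$ passes through $P_i$ by time $\sigma/(10b)$, while $a_i$ arrives there at a time in $[0.55\,\sigma/b,\,1.1\,\sigma/b]$. There are no other contacts. For small $\sigma$ all the requirements hold, and they persist under small changes of the germs and directions.
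\end{proof}

\begin{lem}\label{lem:trap}
Assume that $\X\in\Omega_0$ and that \eqref{eq:ae} holds. Let $z$ be a clearing, and suppose that the stopped grain of some $y\in\For(\X,x)$ meets $B(z,r_0)$. Then the triples with all three germs in $B(z,4r_0)$ contribute at least $\nu^{\otimes3}(A_{\delta^3})$ to $W(x)$.
\end{lem}

\begin{proof}
By calmness the stopped grain of $y$ lies in $B(z,3r_0)$, and every point whose stopped grain meets $B(z,4r_0)$ belongs to the $\delta$-regular configuration $\psi=\X_{B(z,6r_0)}$. In particular $h(y)\in\psi$, and $f(y)=t(y,h(y))\ge3\delta$. Put
\[
w=\xi_y+(f(y)-\delta)v_ye_y,\qquad\Delta=B(w,\delta^3)\subset B(z,4r_0).
\]
We make three observations.
\begin{itemize}
\item[(1)] The disc $\Delta$ meets no stopped grain other than that of $y$. Indeed, for $y'\in\psi\setminus\{y\}$ regularity gives $|t(y,y')-(f(y)-\delta)|\ge\delta$. Hence $|w-m(y,y')|\ge\delta^2$, and the line of $y'$ is at distance at least $\delta^3$ from $w$.
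\item[(2)] If $h(y')=y$, then $y'\in\psi$ and $t(y,y')<f(y)$. By regularity, $t(y,y')\le f(y)-3\delta$.
\item[(3)] Since $v_y\ge\delta$, a tip of $y$ can be in $\Delta$ only at times within $\delta^2$ of $f(y)-\delta$.
\end{itemize}
Let $\mathbf a$ be the translate by $w$ of a triple of $A_{\delta^3}$, such that $\X'=\X\cup\{a_1,a_2,a_3\}\in\Omega_0$. Define $f'$ on $\X'$ as follows. It equals $f$ on $\X\setminus\{y\}$. On the $a_i$ it is the lifetime in the three-point configuration. Finally, $f'(y)$ is the first time at which a tip of $y$ meets one of the three new stopped grains. These grains lie in $\Delta$ and surround $w$, so (3) gives
\[
\delta\le f(y)-2\delta<f'(y)<f(y)-\delta .
\]

Property (HC) holds for $f'$, by (1) and the definition of $f'(y)$. Property (ST) holds at the $a_i$, and by (2) it still holds on $\X\setminus\{y\}$ with the same stopping points. For $y$, there is a contact $(y,f'(y);a_i,u)$ with $u\le f'(a_i)<f'(y)$. Moreover $u\ne f'(a_i)$ by genericity, because $(a_i,f'(a_i))$ already begins a contact with $a_{i+1}$. So (ST) holds at $y$ as well.

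By uniqueness on $\Omega_0$, $f'$ is the stopped exploration of $\X'$. The only old arrow which has changed is the one leaving $y$, and it now points to the new loop. Hence $\mathbf a$ closes $x$ in $\X'$, and \eqref{eq:ae} completes the proof.
\end{proof}

\subsection{Conclusion}

If $\For(\X,x)$ is infinite, its stopped grains form an unbounded connected set. By Proposition \ref{prop:clear}, this set meets $B(z,r_0)$ for infinitely many clearings $z$. We can select infinitely many of them for which the discs $B(z,4r_0)$ are disjoint. Lemma \ref{lem:trap} then gives $W(x)=\infty$, which a.s.\ does not happen by Step 2. So all forward sets are finite, and Step 1 proves Theorem \ref{theo:perco}(a). \qed

\section{Proof of Theorem \ref{theo:hook}}

\subsection{Sketch of the proof}

Stems cannot stop stems, and arms cannot stop arms. The parameters are chosen so that a stem is very rarely crossed by an earlier arm, which gives uniqueness (Step 1). They are also chosen so that an arm almost always finds an earlier stem. A forward set then keeps moving to the right, through hooks of higher and higher type, all drawn before the segments of type $0$ have had time to interfere (Step 2).

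Put
\[
\bar\kappa_k=\sum_{j\ge k}\kappa_j,\qquad\beta_k=6\tau_kL_k+8L_k\sum_{j>k}\frac{j^6}{L_j},\qquad T=3\tau_{k_0}.
\]
By \eqref{eq:param}, if $k_0$ is large then for all $k\ge k_0$
\begin{equation}\label{eq:est}
M_k\le L_k,\qquad3\tau_{k+1}<\tau_k,\qquad\bar\kappa_k\le2\kappa_k,\qquad\beta_k\le Ck^6\frac{L_k}{L_{k+1}}\le\frac12,
\end{equation}
where $C$ is an absolute constant.

The moment bound follows from $\sum_kp_k(2L_k)^q=2^q\sum_ke^{k^2-(2-q)k^3}<\infty$. For the loop assumption, note that with positive probability $B(0,\alpha)$ contains exactly three germs, all of type $0$, arranged as in Lemma \ref{lem:triangle} (with $V=1$).

A.s.\ parallel pieces of different grains are disjoint. Hence, if $x$ is a hook of type $k$, a contact $(x,s;y,u)$ with $u<s$ is of one of three kinds:
\begin{itemize}
\item[(A)] $y$ has type $0$, and $G(y,3\tau_k)$ meets the hook $x$;
\item[(B)] $y$ has type $j>k$, and the contact is between the stem of $x$ and the arm of $y$;
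\item[(C)] $y$ has type $j\ge k$, and the contact is between the arm of $x$ and the stem of $y$.
\end{itemize}
Here and below, stems and arms are the full, unstopped ones.

\subsection{The hook model is stopped (Step 1)}

Since $\sum_kp_k(L_k+M_k)<\infty$, condition (F) holds a.s.\ by \eqref{eq:para}. By Lemmas \ref{lem:chain} and \ref{lem:exist}, it remains to exclude descending chains.

Suppose first that $s_n>T$ for all $n$. Then all the $x_n$ have type $0$. The sequences $s_n$ and $u_n$ have the same limit, so eventually they lie in an interval $J$ of length $1/2$ with rational endpoints. From then on, the segments of length $1/2$ drawn by $x_n$ and $x_{n+1}$ during $J$ intersect. By \eqref{eq:para} and the Mecke formula, the expected number of sequences of $n+1$ distinct points with this property, starting in a given unit square, is at most $4^{-n}$. So a.s.\ there is no such chain.

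Otherwise, after discarding finitely many terms, all the times are at most $T$. We use a multitype first moment bound, in the spirit of \cite[Section 4.3]{CDL2}. Give $x_n$ the \emph{state} $0$ if it has type $0$. If it has type $k\ge k_0$, give it the state $\mathsf s_k$ or $\mathsf a_k$, according to whether it is drawing its stem or its arm at time $u_n$. Since $s_n\le u_n$, a point in state $\mathsf s_k$ cannot be followed by a contact of kind (C). Given a point in state $\sigma$, the points which can follow it in state $\sigma'$ have $\nu$-measure at most $Q(\sigma,\sigma')$, where by \eqref{eq:para} and $p_jM_j=j^3/L_j$ we can take
\[
\begin{array}{c|ccc}
Q&0&\mathsf s_j&\mathsf a_j\\\hline
0&T^2&T\kappa_j&Tj^3/L_j\\
\mathsf s_k&6\tau_kL_k&0&\mathbf 1_{j>k}\,j^3L_k/L_j\\
\mathsf a_k&6\tau_kL_k&\mathbf 1_{j\ge k}\,M_k\kappa_j&\mathbf 1_{j>k}\,j^3L_k/L_j
\end{array}
\]
Define weights $w(0)=w(\mathsf s_k)=1$ and $w(\mathsf a_k)=8k^3$. By \eqref{eq:est},
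\[
(Qw)(\mathsf s_k)=\beta_k\le\tfrac12,\qquad(Qw)(\mathsf a_k)\le\beta_k+2k^3\le4k^3 .
\]
Also $(Qw)(0)=T^2+T\sum_j(\kappa_j+8j^6/L_j)\le\frac12$ for large $k_0$. Thus $Qw\le w/2$ and $w\ge1$. By the Mecke formula, the expected number of admissible sequences of $n+1$ distinct points with their states, starting in a given unit square and in a given state $\sigma$, is at most $2^{-n}w(\sigma)$. So a.s.\ there is no descending chain, and the model is stopped.

Under (F), K\H{o}nig's lemma shows that there is no descending chain exactly when each contact starts only finitely many finite chains. The generic configurations which satisfy (F) and have no descending chain therefore form a measurable, translation invariant set. Hence the law of the branch is also \emph{tempered} in the sense of \cite{CDG}.

\subsection{An infinite forward set (Step 2)}

Let $x_0$ be an additional hook of type $k_0$ with germ $0$. Suppose that $x_n$ has been defined and has type $k$. Follow the open horizontal half-line going to the right from the top of its stem. Let $x_{n+1}$ be the first hook of $\X$ of type at least $k$ whose stem is met, and let $d_n$ be the distance travelled. This definition does not involve the stopping rule.

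The germs of the hooks of type $j$ whose stem meets this half-line lie in a half-strip of height $L_j$, and their abscissae have intensity $p_jL_j=\kappa_j$. If $\X$ is revealed from left to right, the abscissa of $x_n$ is a stopping time. By the strong Markov property, given $x_0,\dots,x_n$, the distance $d_n$ is exponential with rate $\bar\kappa_k$, and $x_{n+1}$ has type $j\ge k$ with probability $\kappa_j/\bar\kappa_k$. The types never decrease, so
\begin{equation}\label{eq:visits}
\sum_{n\ge0}\P(x_n\text{ has type }k)\le\frac{\bar\kappa_k}{\bar\kappa_{k+1}}\le\frac{2\kappa_k}{\kappa_{k+1}}=2e^{-2k-1}\frac{L_{k+1}}{L_k}.
\end{equation}

For a hook $x$ of type $k$, let $\mathcal I(x)$ be the set of marked points $y$ as in (A) or (B). By \eqref{eq:para}, $\nu(\mathcal I(x))\le\beta_k$. If $x_n$ has type $k$, say that step $n$ \emph{fails} when $d_n\ge M_k$ or $\X\cap\mathcal I(x_n)\ne\emptyset$. The first event has conditional probability $e^{-\bar\kappa_kM_k}\le e^{-k^3}$. For the second, a point of $\mathcal I(x_n)$ has type $0$ or type larger than $k$. It is therefore not among $x_0,\dots,x_n$, and removing it from the configuration leaves these points unchanged. The Mecke formula gives
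\begin{align*}
\P\big(x_n\text{ has type }k,\ \X\cap\mathcal I(x_n)\ne\emptyset\big)&\le\int\P\big(x_n\text{ has type }k,\ y\in\mathcal I(x_n)\big)\,\nu(dy)\\
&\le\beta_k\,\P(x_n\text{ has type }k).
\end{align*}
By \eqref{eq:est} and \eqref{eq:visits}, the probability that some step fails is at most
\[
\sum_{k\ge k_0}2e^{-2k-1}\frac{L_{k+1}}{L_k}\big(e^{-k^3}+\beta_k\big)\le2\sum_{k\ge k_0}\big(e^{3k^2+k-k^3}+Ck^6e^{-2k}\big),
\]
which is less than $1$ for large $k_0$.

\subsection{Conclusion}

By the Mecke formula and translation invariance, $\X\cup\{x_0\}$ is a.s.\ generic and has a unique stopped exploration $f$. Suppose that no step fails. Then no $x_n$ has a contact of kind (A) or (B), so by (ST) every $x_n$ is still growing when it completes its stem. The first contact of kind (C) of $x_n$ is a contact $(x_n,s;x_{n+1},u)$, and (ST) gives $f(x_n)\ge s$. Since $x_{n+1}$ completes its stem, we have $u<f(x_{n+1})$, and (HC) gives $f(x_n)\le s$. Therefore $h_f(x_n)=x_{n+1}$ for all $n$.

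The abscissae of the $x_n$ strictly increase, so with positive probability the cluster of $x_0$ is infinite. By the Mecke formula, $\X$ has an infinite cluster with positive probability. This event is translation invariant, so by ergodicity it has probability one. \qed

\begin{thebibliography}{9}

\bibitem{CDG}
D.~Coupier, D.~Dereudre and J.-B.~Gou\'er\'e.
\newblock Absence of percolation for infinite Poissonian systems of stopped paths.
\newblock arXiv:2409.15824, 2024.

\bibitem{CDL1}
D.~Coupier, D.~Dereudre and S.~Le~Stum.
\newblock Absence of percolation for Poisson outdegree-one graphs.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(2):1179--1202, 2020.

\bibitem{CDL2}
D.~Coupier, D.~Dereudre and S.~Le~Stum.
\newblock Existence and percolation results for stopped germ-grain models with unbounded velocities.
\newblock {\em Stochastic Process. Appl.}, 142:549--579, 2021. arXiv:2001.08027.

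\bibitem{DEL}
D.~J.~Daley, S.~Ebert and G.~Last.
\newblock Two lilypond systems of finite line-segments.
\newblock {\em Probab. Math. Statist.}, 36(2):221--246, 2016.

\bibitem{DL}
D.~J.~Daley and G.~Last.
\newblock Descending chains, the lilypond model, and mutual-nearest-neighbour matching.
\newblock {\em Adv. Appl. Probab.}, 37(3):604--628, 2005.

\bibitem{G}
J.-B.~Gou\'er\'e.
\newblock Subcritical regimes in the Poisson Boolean model of continuum percolation.
\newblock {\em Ann. Probab.}, 36(4):1209--1220, 2008.

\bibitem{HM}
O.~H\"aggstr\"om and R.~Meester.
\newblock Nearest neighbor and hard sphere models in continuum percolation.
\newblock {\em Random Structures Algorithms}, 9(3):295--315, 1996.

\bibitem{H}
C.~Hirsch.
\newblock On the absence of percolation in a line-segment based lilypond model.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52(1):127--145, 2016.

\bibitem{LP}
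G.~Last and M.~Penrose.
\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\end{thebibliography}
\end{document}
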